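\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{center}
{\LARGE\bf NLS-type equations from a quadratic pencil of Lax operators: global solutions of the negative flows}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small{\bf Abstract.}
We solve the global existence problem for Ivanov's integrable NLS-type equation with a hysteresis term and for its analogues on all irreducible Hermitian symmetric spaces. We embed the model in a three-parameter family with a Lax representation. We then determine exactly which members are globally well-posed for arbitrary data in the energy space $H^1\times L^2$, on the line and on the circle. On the line these include Ivanov's equation with either sign of the nonlinearity and any real $\zeta^2\ne0$. No smallness, weights or spectral assumptions are needed. Finite-time blow-up occurs in the family only when the self-steepening term is absent.
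\\[5pt]
{\bf Key words:} Quadratic pencil, Negative flows, Fokas--Lenells equation, Global well-posedness, Weyl function, Hermitian symmetric spaces}

\section{Introduction}

Lax operators quadratic in the spectral parameter $\lambda$ generate the derivative Nonlinear Schr\"odinger (NLS) equations \cite{KN,GI} and their extensions to Hermitian symmetric spaces \cite{For}. The first negative flow is the Fokas--Lenells (FL) equation \cite{Fo,LeFo}, which has such extensions too \cite{GILF}. Ivanov \cite{Iv} placed simple poles of the second Lax operator at $\lambda=\pm\zeta$ and arrived at the equation
\begin{equation}\label{Iv}
iq_t+i\zeta^2q_x+q_{xt}\pm2|q|^2(q-iq_x)\mp2\zeta^2q\,\partial_t^{-1}(|q|^2)_x=0 .
\end{equation}
He also found conserved quantities, a Hamiltonian structure and a matrix version. In that work the solutions are assumed to be of Schwartz class at all times, and their existence is not addressed.

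The closest results on the Cauchy problem that we know of concern the scalar FL equation, which has no hysteresis term. Fokas and Himonas \cite{FH} proved local well-posedness on the circle. On the line, Cheng and Fan \cite{CF} obtained global solutions in $H^3\cap H^{2,1}$ under spectral assumptions. Here $H^{2,1}$ is $H^2$ with the weight $(1+x^2)^{1/2}$. Li, Cheng and Fan \cite{LCF} removed these assumptions, in the same space. See also \cite{YZZ} for the nonlocal FL equation.

The hysteresis term brings a new difficulty. It is an additional dynamical field which can amplify $q$. For one sign of the coupling, this interaction taken alone produces Liouville-type singularities in finite time. We show that a self-steepening term $|q|^2q_x$ with any nonzero coefficient prevents them. As a result, \eqref{Iv} and its multicomponent versions are globally well-posed for all data of finite energy. In the special case of the FL equation, the assumption on the data drops from $H^3\cap H^{2,1}$ to $H^1$, and the equations of \cite{GILF} with the Hermitian reduction are covered as well.

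We begin with the Lax representation and the statement of the result. Next we construct local solutions and justify the conservation laws. We then derive two amplitude bounds from the spectral problem and complete the proof. The last section relates the family to the higher order NLS (HNLS) equations used in modelling.

\section{The model and its Lax representation on Hermitian symmetric spaces}

We consider the system
\begin{equation}\label{scalar}
iq_t+icq_x+q_{xt}+2\alpha|q|^2(q-iq_x)+2wq=0,\qquad w_t=\beta(|q|^2)_x,
\end{equation}
with real constants $c,\alpha,\beta$. Equation \eqref{Iv} is the case $c=\zeta^2$, $\alpha=\pm1$, $\beta=-\alpha\zeta^2$. The history of the hysteresis term before $t=0$ is stored in the real function $w(x,0)$, which we allow to be arbitrary.

An irreducible Hermitian symmetric space is described by a complex simple Lie algebra
\[
\mathfrak g=\mathfrak m^-\oplus\mathfrak k\oplus\mathfrak m^+,
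\]
where the summands are the eigenspaces of $\mathrm{ad}_J$ with eigenvalues $-1,0,1$ for some $J\in\mathfrak k$, see \cite{h}. We realise $\mathfrak g$ by matrices so that $\mathfrak g^\dagger=\mathfrak g$ and $J^\dagger=J$. Then $(\mathfrak m^+)^\dagger=\mathfrak m^-$ and $[\mathfrak m^+,\mathfrak m^+]=0$. We write $\langle X,Y\rangle=\tr XY^\dagger$ and $|X|^2=\langle X,X\rangle$, and $\|X\|$ is the operator norm. If $X$ is Hermitian, then $\mathrm{ad}_X$ is self-adjoint.

For $q\in\mathfrak m^+$ and $W=W^\dagger\in\mathfrak k$, with $\rho=[q,q^\dagger]$, the system is
\begin{equation}\label{sys}
iq_t+icq_x+q_{xt}+\alpha[\rho,q-iq_x]+[W,q]=0,\qquad W_t=\beta\rho_x+i\alpha[\rho,W].
\end{equation}
For $sl(2)$ and $W=w\sigma_3$ this is \eqref{scalar}. The choice $\beta=0$, $W=0$ gives the FL equations, up to a Galilean change of variables. The scalar case with $\alpha=0$ is equivalent to the AB system \cite{GJM}.

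The {\bf A.III} system of \cite{Iv} with $r=q^\dagger$ has $\alpha=1$, $c=\beta=\zeta^2$. Thus the sign of $\beta$ in the matrix system of \cite{Iv} differs from that in \eqref{Iv}. Since we keep $\beta$ free, both are included.

In the variables $\phi=e^{i(x+ct)}q$ and $S=cJ+W$ we have $\rho=[\phi,\phi^\dagger]$, and \eqref{sys} becomes
\begin{equation}\label{main}
\mathcal E:=\phi_{xt}+[S,\phi]-i\alpha[\rho,\phi_x]=0,\qquad
\mathcal F:=S_t-\beta\rho_x-i\alpha[\rho,S]=0 .
\end{equation}
Let $z\neq0$ and $\lambda_\pm$ be complex numbers with $\lambda_+\lambda_-=\alpha z+\beta$. The Lax pair is
\begin{equation}\label{Lax}
\begin{aligned}
i\psi_t&=L\psi,& L&=zJ-\alpha\rho+\lambda_+\phi+\lambda_-\phi^\dagger,\\
i\psi_x&=M\psi,& M&=z^{-1}\big(S-i\lambda_+\phi_x+i\lambda_-\phi_x^\dagger\big).
\end{aligned}
\end{equation}
Indeed, collecting the components in $\mathfrak m^+$, $\mathfrak m^-$ and $\mathfrak k$ gives
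\begin{equation}\label{ZC}
z\big(iL_x-iM_t+[L,M]\big)=-\lambda_+\mathcal E+\lambda_-\mathcal E^\dagger-i\mathcal F .
\end{equation}
For $\alpha=1$, $c=\beta=\zeta^2$ and $\lambda_\pm=\lambda$, this is the pair of \cite{Iv} with $x$ and $t$ exchanged, up to a diagonal gauge transformation.

We pose the Cauchy problem on $\R$ or on $\R/\ell\mathbb Z$, in the spaces $X^n=H^{n+1}\times H^n$ of pairs $(q,W)$, $n=0,1,\dots$. A \emph{solution} on a time interval $I$ is an element of $C(I;X^0)$ which satisfies \eqref{sys} in the sense of distributions. The relevant non-resonance condition is
\begin{equation}\label{NR}
c\ne0\quad\text{on the line},\qquad \ell\notin2\pi\mathbb Z\quad\text{on the circle}.
\end{equation}

\begin{theorem}
On every irreducible Hermitian symmetric space the following holds.
\begin{enumerate}
\item[(i)] Assume \eqref{NR}, and let $\alpha\ne0$ or $\beta\ge0$. Then every datum in $X^0$ gives a unique solution of \eqref{sys}, defined for all $t\in\R$. For each $T$ the solution map $X^0\to C([-T,T];X^0)$ is locally Lipschitz. Data in $X^n$ give solutions in $C(\R;X^n)$, and the Hamiltonians \eqref{H} are conserved.
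\item[(ii)] Assume \eqref{NR}, and let $\alpha=0$, $\beta<0$. Then there are smooth, compactly supported data for which $\sup_x|q|$ becomes infinite in finite time.
\item[(iii)] If \eqref{NR} fails, there are smooth, compactly supported data which admit no solution on any interval $[0,T]$, $T>0$.
\end{enumerate}
\end{theorem}

From now on we work with \eqref{main}, and $(\phi_0,W_0)$ denotes the initial data. On the circle $\phi(x+\ell,t)=e^{i\ell}\phi(x,t)$, and for (i) we use only that this multiplier is unimodular and different from $1$. The reflection $(x,t)\to(-x,-t)$ replaces $\alpha$ by $-\alpha$ and preserves $c$ and $\beta$. Hence it suffices to treat $t\ge0$. On the line the change $(\phi,S)\to(\phi,c^{-1}S)(x/c,t)$ preserves $\alpha$ and $\beta$, so in proving (i) we take $c=1$ there. Constants denoted by $C$ may always depend on $\alpha,\beta,c,\ell$ and $\mathfrak g$.

\section{Local solutions and conserved quantities}\label{sec:loc}

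In this section and the next we assume \eqref{NR}.

\begin{lemma}\label{local}
Every datum in $X^0$ has a unique maximal solution, on an interval $[0,T_*)$. On bounded sets of data the existence time is bounded below, and for short times the solution map is Lipschitz. Data in $X^n$ give solutions in $C([0,T_*);X^n)$. On the line, $\phi_t\in C_0(\R_x;L^2(0,T))$ for every $T<T_*$.
\end{lemma}

Here $C_0$ denotes the continuous functions which tend to zero at $\pm\infty$.

\begin{proof}
On the circle $\partial_x$ is an isomorphism from the quasi-periodic $H^1$ onto $L^2$. Hence \eqref{main} is an ordinary differential equation in $X^0$ with a polynomial right-hand side.

On the line we start with the linear problem $\phi_{xt}+\phi=F$ on $\R\times(0,T)$, where $\phi_0\in H^1$ and $F\in L^1_xL^2_t\cap L^2_{x,t}$. The Fourier transform in $x$ shows that it has at most one solution in $C([0,T];L^2)$. If $\hat\phi_0\in C_c^\infty(\R\setminus\{0\})$ and $F\in C_c^\infty(\R\times(0,T))$, the solution is
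\[
\hat\phi(k,t)=e^{it/k}\hat\phi_0(k)+\hat F(k,t)-\int_0^te^{i(t-s)/k}\,\partial_s\hat F(k,s)\,ds,
\]
and it belongs to $C^1([0,T];H^1)$. We integrate the identity $(|\phi|^2)_t+(|\phi_t|^2)_x=2\re\langle F,\phi_t\rangle$ over $(-\infty,x)\times(0,t)$ and take suprema. This gives a smoothing estimate of Kato type (compare \cite{KPV}):
\begin{equation}\label{lin}
\sup_t\|\phi\|_{L^2_x}+\sup_x\|\phi_t\|_{L^2_t}\le C\big(\|\phi_0\|_{L^2}+\|F\|_{L^1_xL^2_t}\big).
\end{equation}
Also $\phi_x=\phi_0'+\int_0^t(F-\phi)\,ds$, so
\begin{equation}\label{lin2}
\|\phi_x\|_{L^2_xL^\infty_t}\le\|\phi_0'\|_{L^2}+T^{1/2}\|F-\phi\|_{L^2_{x,t}} .
\end{equation}
By density, existence in $C([0,T];H^1)$, both estimates and the property $\phi_t\in C_0(\R_x;L^2_t)$ extend to all the stated $\phi_0$ and $F$.

Now consider the pairs in $C([0,T];X^0)$ with finite norm
\[
\sup_t\|\phi\|_{L^2_x}+\|\phi_x\|_{L^2_xL^\infty_t}+\|W\|_{L^2_xL^\infty_t}.
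\]
We map $(\phi,W)$ to $(\tilde\phi,\tilde W)$, where $\tilde\phi$ solves the linear problem with $F=-[W,\phi]+i\alpha[\rho,\phi_x]$ and $\tilde W=W_0+\int_0^t(\beta\rho_x+i\alpha[\rho,W])\,ds$. On a ball of radius $r$ we have $|\phi|\le r$ and $\|\phi\|_{L^2_{x,t}}\le rT^{1/2}$. Moreover,
\[
|F|+|\tilde W_t|\le C(r)\,|\phi|\,(|W|+|\phi_x|).
\]
Thus $F$ is $O(T^{1/2})$ in $L^1_xL^2_t\cap L^2_{x,t}$, and $\tilde W-W_0$ is $O(T)$ in $L^2_xL^\infty_t$. Differences obey the same multilinear estimates. By \eqref{lin} and \eqref{lin2} the map is a contraction for suitable $r$ and $T$, which depend only on the norm of the data. Any solution has $\phi_{xt},W_t\in C([0,T];L^2)$, so the above norm is finite for it. Uniqueness therefore holds among all solutions.

Finally, for given $\phi$, \eqref{main} is a real-linear inhomogeneous differential equation in $t$ for $(\phi_x,W)$. If $\phi$ is continuous in $H^n$, $n\ge1$, this equation is uniquely solvable both in $L^2$ and in the algebra $H^n$. Persistence of $X^n$ follows by induction on $n$.
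\end{proof}

The two Hamiltonians of \cite{Iv} have the counterparts
\begin{equation}\label{H}
H_1=\int\im\langle\phi_x,\phi\rangle\,dx,\qquad
H_2=\int\Big(c|\phi|^2+\tr(W\rho)+\frac\alpha2\im\tr\big(\rho[\phi_x,\phi^\dagger]\big)\Big)dx .
\end{equation}
Let us check that they are conserved by solutions in $X^0$. For $X,Y\in\mathfrak m^+$, the Jacobi identity and $[X,\phi]=0$ give $\tr([X,\phi^\dagger][\phi,Y^\dagger])=\tr(\rho[X,Y^\dagger])$. Consequently
\begin{equation}\label{null}
\partial_t\im\tr(\rho[\phi_x,\phi^\dagger])-\partial_x\im\tr(\rho[\phi_t,\phi^\dagger])=4\im\langle[\rho,\phi_x],\phi_t\rangle .
\end{equation}
By mollification, \eqref{null} holds for all bounded $\phi$ with $\phi_x,\phi_t\in L^2_{\rm loc}$. We also have
\[
2\re\langle[S,\phi],\phi_t\rangle=\tr(S\rho_t)=\partial_t\tr(S\rho)-\tfrac\beta2\,\partial_x\tr\rho^2,\qquad \tr(J\rho)=|\phi|^2 .
\]
The relations $2\im\langle\mathcal E,\phi\rangle=0$ and $2\re\langle\mathcal E,\phi_t\rangle=0$ now read
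\begin{gather*}
\partial_t\im\langle\phi_x,\phi\rangle+\partial_x\big(\im\langle\phi_t,\phi\rangle-\tfrac\alpha2\tr\rho^2\big)=0,\\
\partial_t\big(\tr(S\rho)+\tfrac\alpha2\im\tr(\rho[\phi_x,\phi^\dagger])\big)
+\partial_x\big(|\phi_t|^2-\tfrac\beta2\tr\rho^2-\tfrac\alpha2\im\tr(\rho[\phi_t,\phi^\dagger])\big)=0 .
\end{gather*}
The product rules are valid because $\phi_x,\phi_t,\phi_{xt},S,S_t\in L^2_{\rm loc}$. On the circle the fluxes are periodic. On the line their time integrals tend to zero as $|x|\to\infty$, by Lemma \ref{local}. Hence $H_1$ and $H_2$ are conserved.

We shall also use the pointwise identities
\begin{equation}\label{point}
\partial_t|\phi_x|^2=-\tr(S\rho_x),\qquad \partial_t|S|^2=2\beta\tr(S\rho_x),\qquad \partial_t|W|^2=2\beta\tr(W\rho_x).
\end{equation}
In particular, $|S|^2+2\beta|\phi_x|^2$ does not depend on $t$.

\begin{lemma}\label{crit}
If $T_*<\infty$, then $\phi$ is unbounded on the set $0\le t<T_*$.
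\end{lemma}

\begin{proof}
Suppose that $|\phi|\le B$. Since $\int\tr(J\rho_x)\,dx=0$ and $|\rho_x|\le4B|\phi_x|$, \eqref{point} and Gronwall's inequality bound $\|\phi_x\|_{L^2}+\|W\|_{L^2}$ on $[0,T_*)$. On the circle $\|\phi\|_{L^2}$ is bounded trivially. On the line it is bounded because
\[
\|\phi\|_{L^2}^2\le|H_2|+C\big(B\|W\|_{L^2}+B^2\|\phi_x\|_{L^2}\big)\|\phi\|_{L^2}.
\]
By Lemma \ref{local} the solution extends past $T_*$, a contradiction.
\end{proof}

The conservation laws above do not directly bound the amplitude. The Hamiltonian $H_2$ is indefinite, and for $\beta<0$ so is the pointwise invariant. We obtain the bound from the spectral problem instead.

\section{Spectral problem and bounds for the amplitude}

For a given solution, let $\Psi(x,y,t)$ and $\Phi(x,t)$ be the transfer matrices of \eqref{Lax}:
\[
i\Psi_x=M\Psi,\quad\Psi(y,y,t)=I,\qquad i\Phi_t=L\Phi,\quad\Phi(x,0)=I .
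\]
The matrix $M$ is $C^1$ in $t$ with values in $L^2_{\rm loc}$, so
\[
i\Psi_t(x,y,t)=\int_y^x\Psi(x,s,t)M_t(s,t)\Psi(s,y,t)\,ds.
\]
By \eqref{ZC} the integrand equals $\partial_s\big(\Psi(x,s,t)L(s,t)\Psi(s,y,t)\big)$. Hence $i\Psi_t=L(x,t)\Psi-\Psi L(y,t)$, that is,
\begin{equation}\label{flat}
\Psi(x,y,t)\,\Phi(y,t)=\Phi(x,t)\,\Psi(x,y,0).
\end{equation}

\subsection{The transfer matrix and the amplitude on finite intervals}

For $\alpha\ne0$, \eqref{flat} is a Birkhoff factorisation of a loop which is unitary for real $\lambda$. This symmetry is known to imply solvability of the factorisation problem \cite{Zhou,Br,Ki}. We need a quantitative statement, with a bound that is \emph{linear} in $\phi$.

\begin{lemma}\label{inner}
Let $\alpha\neq0$ or $\beta\ge0$, and let $T,D$ be finite. For $0\le x-y\le D$ and $0\le t<\min(T,T_*)$,
\begin{equation}\label{key}
|\phi(x,t)-\phi(y,t)|\le C_1\Big(1+\int_0^t|\phi(y,s)|\,ds\Big),
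\end{equation}
where $C_1$ depends only on $T$, $D$, the parameters and the $X^0$ norm of the data.
\end{lemma}

\begin{proof}
Let $\alpha\ne0$. Take $\lambda_\pm=\lambda$ and $z=(\lambda^2-\beta)/\alpha$, and put $r=(1+|\beta|)^{1/2}$. Then $\Phi$ is entire in $\lambda$. The matrix $\Psi=\Psi(x,y,t)$ is holomorphic for $|\lambda|\ge r$, including $\lambda=\infty$, where
\begin{equation}\label{exp}
\Psi=I-\frac\alpha\lambda(\Delta-\Delta^\dagger)+O(\lambda^{-2}),\qquad\Delta=\phi(x,t)-\phi(y,t).
\end{equation}
For real $\lambda$ with $|\lambda|\ge r$, $M$ is Hermitian and $\Psi$ is unitary, whatever the signs of $\alpha$ and $\beta$.

By \eqref{flat}, $\Phi(x,t)=\Psi G$ with $G=\Phi(y,t)\Psi(x,y,0)^{-1}$. The term $-\alpha\rho$ of $L$ is Hermitian for every $\lambda$, so nonzero vector solutions of $i\psi_t=L\psi$ satisfy $|\partial_t\log|\psi||\le\|L+\alpha\rho\|$. Therefore, for $r\le|\lambda|\le2r$,
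\[
\log\|G^{\pm1}\|\le K:=C\Big(t+\int_0^t|\phi(y,s)|\,ds+\int_y^x\big(|S(s,0)|+|\phi_0'(s)|\big)\,ds\Big).
\]
Let $m(\sigma)=\max_{|\lambda|=\sigma}\log\|\Psi\|\ge0$. The maximum principle for the entire function $\Phi(x,t)$ gives
\begin{equation}\label{m1}
m(r)\le K+\max_{|\lambda|=r}\log\|\Phi(x,t)\|\le K+\max_{|\lambda|=2r}\log\|\Phi(x,t)\|\le 2K+m(2r).
\end{equation}

On the other hand, as a function of $\eta=r/\lambda$, $\log\|\Psi\|$ is subharmonic in the unit disc. It vanishes on the real diameter and is at most $m(r)$ on the unit circle. We compare it in each half-disc with the harmonic measure of the semicircle:
\begin{equation}\label{m2}
\log\|\Psi\|\le m(r)\,\frac2\pi\Big|\arg\frac{1+\eta}{1-\eta}\Big|\le\frac4\pi\,m(r)\arctan|\eta|\le\frac43\,m(r)|\eta| .
\end{equation}
At $|\eta|=\frac12$ this gives $m(2r)\le\frac23m(r)$, and \eqref{m1} yields $m(r)\le6K$. Using \eqref{m2} again, we get $\|\Psi\|\le e^{8K|\eta|}$. Cauchy's estimate on the circle $|\eta|=(1+8K)^{-1}$, applied to \eqref{exp}, now gives
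\[
\|\Delta-\Delta^\dagger\|\le\frac{e\,r}{|\alpha|}(1+8K).
\]
Since $\Delta$ and $\Delta^\dagger$ are orthogonal, \eqref{key} follows.

Let $\alpha=0$ and $\beta\ge0$. By \eqref{point}, $|S|\le s_0:=(|S(\cdot,0)|^2+2\beta|\phi_0'|^2)^{1/2}$, so $|\phi_{xt}|\le2s_0|\phi|$. The function $V(t)=\|\phi_x(\cdot,t)\|_{L^1(y,x)}$ therefore satisfies
\[
V(t)\le V(0)+2\|s_0\|_{L^1(y,x)}\int_0^t\big(|\phi(y,s)|+V(s)\big)\,ds .
\]
Gronwall's inequality gives \eqref{key}.
\end{proof}

\subsection{The Weyl function on the line}

It remains to control $\phi$ for large $|x|$. The group velocity of \eqref{main} is unbounded, so there is no finite speed of propagation. We use the Riccati equations for the Weyl function; see \cite{Sa} for their use in initial-boundary value problems. For the rest of this section $x\in\R$, $c=1$, and $\alpha,\beta$ are arbitrary.

Let $\mathbf G$ be the connected matrix group with Lie algebra $\mathfrak g$, and let $\mathbf P$ be the parabolic subgroup with Lie algebra $\mathfrak k\oplus\mathfrak m^-$. The map $\gamma\mapsto e^\gamma\mathbf P$ identifies $\mathfrak m^+$ with an open subset of $\mathbf G/\mathbf P$, see \cite[Ch.~VIII]{h}. Suppose that $i\psi'=A\psi$, where $A$ has the components $A_\pm\in\mathfrak m^\pm$ and $A_0\in\mathfrak k$. In this chart the motion of the point $\psi\mathbf P$ is given by the $\mathfrak m^+$ component of $e^{-\gamma}Ae^{\gamma}$:
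\[
i\gamma'=A_++[A_0,\gamma]+\tfrac12[[A_-,\gamma],\gamma].
\]
We apply this to \eqref{Lax} with $\lambda_+=z$ and $\lambda_-=\nu:=\alpha+\beta/z$. With $h=\gamma+\phi$ the two equations are
\begin{align}
h_x&=-\frac iz(h-f),\qquad f=\phi-[W,\gamma]-\frac{i\nu}2[[\phi_x^\dagger,\gamma],\gamma],\label{Rx}\\
i\gamma_t&=zh-\alpha[\rho,\gamma]+\frac\nu2[[\phi^\dagger,\gamma],\gamma].\label{Rt}
\end{align}

For $R\ge1$ let $\Pi_R=\{\im z\ge R\}$. Let $\mathcal A_R$ be the Banach space of bounded continuous functions $h:\Pi_R\to\mathfrak m^+$ which are holomorphic in the interior and square integrable on the line $\im z=R$. Its norm is $\|h\|_R=\sup|h|+\|h\|_2$, where $\|\cdot\|_2$ is the $L^2$ norm on that line. Such a function is the Poisson integral of its boundary values. Hence it belongs to the Hardy space $\mathcal H^2$ of the half-plane, and its supremum equals its supremum on the line.

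\begin{lemma}\label{weyl}
Let $(\phi,W)\in X^0$. For all $R$ above a threshold depending only on the norm of $(\phi,W)$, equation \eqref{Rx} has a solution $h\in C_0(\R_x;\mathcal A_R)$ with $|h|\le\frac12$. For each fixed $z\in\Pi_R$, it is the only solution with $|h|\le1$ on any half-line $(-\infty,Y]$.
\end{lemma}

We call this solution the Weyl function.

\begin{proof}
Put $\mu=i/z$, so that $\re\mu=|\mu|^2\im z>0$. Solutions which are bounded at $-\infty$ are those of $h=\mathcal Kf$, where
\begin{equation}\label{CS}
\mathcal Kf(x,z)=\mu\int_{-\infty}^xe^{-\mu(x-y)}f(y,z)\,dy,\qquad
|\mathcal Kf(x,z)|^2\le\frac1{2\im z}\int_{-\infty}^x|f(y,z)|^2dy .
\end{equation}
The inequality is Cauchy--Schwarz. It shows that $\sup_x\|\mathcal Kf_1\|_R\le CR^{-1/2}\|f_1\|_{L^2(\R;\mathcal A_R)}$.

If $f_0\in L^2(\R)$ is independent of $z$, then $\mathcal Kf_0=iz^{-1}\Theta(-1/z)$ with $\Theta(k)=\int_0^\infty e^{iks}f_0(x-s)\,ds$. The map $\Theta\mapsto z^{-1}\Theta(-1/z)$ is an isometry of the Hardy space of the upper half-plane, because it multiplies each element $(z-i)^j/(z+i)^{j+1}$ of an orthogonal basis by a unimodular constant. So $\|\mathcal Kf_0\|_2\le\sqrt{2\pi}\,\|f_0\|_{L^2}$. Together with \eqref{CS}, this gives $\sup_x\|\mathcal Kf_0\|_R\le C\|f_0\|_{L^2}$ uniformly in $R\geq1$.

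In both cases $\mathcal Kf\in C_0(\R;\mathcal A_R)$. By density it suffices to check this for $f$ supported in $|y|\le Y$. Then $\mathcal Kf$ is continuous in $x$, since $\mu f\in L^1(\R;\mathcal A_R)$, and it vanishes for $x<-Y$. For $x>Y$ it is at most $C|\mu|e^{-R|\mu|^2(x-Y)}$. As $x\to\infty$ this tends to zero, both uniformly in $z$ and in $\|\cdot\|_2$.

Now write the function $f$ of \eqref{Rx} as $f_0+f_1[h]$, where
\[
f_0=\phi+[W,\phi]-\tfrac{i\alpha}2[[\phi_x^\dagger,\phi],\phi]\in L^2(\R).
\]
Every term of $f_1[h]$ contains exactly one factor $W$ or $\phi_x^\dagger$, and at least one factor $h$ or $1/z$. On bounded subsets of $\mathcal A_R$, the norm and the Lipschitz constant of $f_1$ at the point $y$ are therefore at most $C(|W(y)|+|\phi_x(y)|)$, uniformly in $R\ge1$. For large $R$, the map $h\mapsto\mathcal Kf_0+\mathcal Kf_1[h]$ is thus a contraction of the unit ball about $\mathcal Kf_0$ in $C_0(\R;\mathcal A_R)$. By \eqref{CS} its fixed point satisfies $|h|\le CR^{-1/2}\le\frac12$. Uniqueness follows from \eqref{CS} applied, for fixed $z$, to the difference of two solutions.
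\end{proof}

\begin{lemma}\label{evol}
Let $T<T_*$, and let $R'$ be admissible in Lemma \ref{weyl} for all $t\in[0,T]$. For $z\in\Pi_{R'}$ the Weyl function satisfies \eqref{Rt} on $[0,T]$ at every $x$.
\end{lemma}

\begin{proof}
Fix $z$, and let $\gamma(x,t)=h(x,t)-\phi(x,t)$, where $h(\cdot,t)$ is the Weyl function at time $t$. Put $p(x,t)=\Phi(x,t)e^{\gamma(x,0)}\mathbf P$. By \eqref{flat}, $p(x,t)=\Psi(x,y,t)p(y,t)$.

As $x\to-\infty$, both $\gamma(x,0)$ and $\sup_{t\le T}|\phi(x,t)|$ tend to zero. So, on some half-line $x\le Y$, the solution $\tilde\gamma$ of \eqref{Rt} with initial value $\gamma(x,0)$ exists on $[0,T]$ and satisfies $|\tilde\gamma+\phi|\le1$. There $p=e^{\tilde\gamma}\mathbf P$, so $\tilde\gamma+\phi$ also solves \eqref{Rx}. By Lemma \ref{weyl}, $p=e^{\gamma}\mathbf P$ for $x\le Y$. Both sides are transported in $x$ by $\Psi$, so they agree for all $x$. Hence $\gamma$ solves \eqref{Rt} at every $x$.
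\end{proof}

\subsection{The amplitude at large distances}

For fixed $x$, analyticity in $z$ allows us to recover $\phi_t$ from $h$, so that \eqref{Rt} behaves like a closed equation. This is the idea of layer stripping in inverse problems \cite{SWG}.

\begin{lemma}\label{outer}
If $T_*<\infty$, there is $x_0>0$ such that $|\phi(x,t)|\le1$ for $|x|\ge x_0$ and $0\le t<T_*$.
\end{lemma}

\begin{proof}
Choose $R$ in Lemma \ref{weyl} for the \emph{initial} data. Then
\[
\delta(x):=|\phi_0(x)|+\|h(x,0)\|_R\to0\qquad\text{as }|x|\to\infty .
\]
Fix $x$ with $\delta=\delta(x)\le\frac12$, and omit $x$ from the notation. Fix also $T<T_*$, and take $R'\ge R$ as in Lemma \ref{evol}. The constants below may depend on $R$ and $T_*$, but not on $x$, $T$ or $R'$.

We separate from \eqref{Rt} the terms which contain neither $h$ nor $1/z$:
\begin{equation}\label{ht}
ih_t=zh+b(t)+N,\qquad b=i\phi_t+\tfrac\alpha2[\rho,\phi]\in L^2(0,T).
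\end{equation}
If $|h|,|\phi|\le1$, the remainder satisfies
\begin{equation}\label{N}
|N|\le C\big(|h|+|\phi|/|z|\big).
\end{equation}
Since $\langle[\rho,\phi],\phi\rangle$ is real, we also have $|\phi(t)|\le\delta+\int_0^t|b|\,ds$.

For every $z\in\Pi_R$, let $h(t,z)$ be the solution of \eqref{ht} whose initial value is the Weyl function. Let $[0,\tau]\subset[0,T]$ be the largest interval on which all these solutions exist, $|h|\le1$ and $|\phi|\le1$. For $t\le\tau$ the function $h(t,\cdot)$ is continuous in $\Pi_R$ and holomorphic in its interior, and
\begin{equation}\label{Duh}
e^{izt}h(t,z)+i\int_0^te^{izs}b(s)\,ds=h(0,z)-i\int_0^te^{izs}N(s,z)\,ds .
\end{equation}
By Plancherel's theorem the term containing $b$ is bounded in $\|\cdot\|_2$, uniformly in $t\le\tau$. Then \eqref{N} and Gronwall's inequality at each $z$ show that $\sup_{t\le\tau}\|h(t)\|_2<\infty$. Thus $h(t)\in\mathcal A_R$.

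By the Paley--Wiener theorem, on the line $\im z=R$ the first term on the left of \eqref{Duh} is the Fourier integral of a function supported in $[t,\infty)$. The second term is the Fourier integral of a function supported in $[0,t]$. The two are orthogonal, so
\[
e^{-2Rt}\|h(t)\|_2^2+2\pi\int_0^te^{-2Rs}|b|^2ds=\Big\|h(0)-i\int_0^te^{izs}N\,ds\Big\|_2^2 .
\]
Put $Z(t)=|\phi(t)|+\|h(t)\|_R$. By \eqref{N},
\[
\|h(t)\|_2+\int_0^t|b|\,ds\le C\Big(\delta+\int_0^tZ\,ds\Big).
\]
The same bound follows for $|\phi(t)|$. By \eqref{Duh} it holds for the supremum of $|h(t)|$ on the line $\im z=R$, and hence on $\Pi_R$. Gronwall's inequality now gives $Z\le C_*\delta$ on $[0,\tau]$.

Choose $x_0$ so that $\delta(x)\le\frac12$ and $C_*\delta(x)\le\frac12$ for $|x|\ge x_0$. For such $x$ we claim that $\tau=T$. At time $\tau$ we have $|h|,|\phi|\le\frac12$. In the strip $R\le\im z\le R'$, \eqref{ht} gives $\partial_t|h|\le R'+|b|+C$ as long as $|h|,|\phi|\le1$, uniformly in $z$. For $\im z\ge R'$, Lemmas \ref{weyl} and \ref{evol} give $|h|\le\frac12$ on the whole of $[0,T]$. If $\tau<T$, the conditions defining $\tau$ would therefore hold on a longer interval. So $\tau=T$. Since $T<T_*$ was arbitrary, the lemma follows.
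\end{proof}

\section{Global solutions and the exceptional cases}

We can now prove the theorem.

\medskip\noindent
{\bf Part (i).} Suppose that $T_*<\infty$. On the circle we take $x=y+\ell$ in \eqref{key}:
\[
|e^{i\ell}-1|\,|\phi(y,t)|\le C_1\Big(1+\int_0^t|\phi(y,s)|\,ds\Big).
\]
Gronwall's inequality bounds $\phi$ uniformly in $y$ and $t<T_*$. On the line, Lemma \ref{outer} bounds $\phi$ for $|x|\ge x_0$, and \eqref{key} with $y=-x_0$ bounds it for $|x|\le x_0$. In both cases this contradicts Lemma \ref{crit}, so $T_*=\infty$. Local Lipschitz dependence on $[0,T]$ follows from finitely many applications of Lemma \ref{local}. The remaining assertions were proved in Section \ref{sec:loc}.

\medskip\noindent
{\bf Part (ii).} Let $\alpha=0$ and $\beta=-\kappa^2$, $\kappa>0$. Take a root vector $E\in\mathfrak m^+$, normalised so that $\Sigma=[E,E^\dagger]$ satisfies $[\Sigma,E]=2E$. Put $\phi=\chi E$ and $W=\frac12(n-c)\Sigma$, with real functions $\chi$ and $n$. Then \eqref{main} reduces to
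\[
\chi_{xt}+n\chi=0,\qquad n_t=-2\kappa^2(\chi^2)_x .
\]
Let $\chi_0\ge0$ be a nonzero smooth function supported in a short interval. Let $n_*(x)$ be smooth, zero on that interval and equal to $c$ outside a slightly larger one. Then
\[
\chi=\frac{\chi_0}{1-\kappa t\chi_0},\qquad n=n_*-2\kappa\chi_x
\]
is a solution, because $\chi_t=\kappa\chi^2$ and $n_*\chi=0$. It blows up at $t=(\kappa\max\chi_0)^{-1}$. On the circle we place both intervals inside one period, and extend $\phi$ quasi-periodically and $W$ periodically.

\medskip\noindent
{\bf Part (iii).} If $c=0$ on the line, then $\phi_{xt}\in C([0,T];L^1)$ and $\phi$ vanishes at infinity. If $\ell\in2\pi\mathbb Z$, then $\phi$ is periodic. In both cases, integration of $\mathcal E=0$ in $x$ shows that every solution satisfies
\[
\int\big([S,\phi]-i\alpha[\rho,\phi_x]\big)\,dx=0
\]
at all times, including $t=0$. Take $\phi_0=\chi_0E$ and $W_0=s\chi_0\Sigma$ with $s\in\R$. The integral is an affine function of $s$ with slope $2E\int\chi_0^2\,dx\ne0$, so it vanishes for at most one $s$. This completes the proof. \hfill$\square$

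\medskip
The theorem does not assert bounds that are uniform in time. It also does not concern the nonlocal reduction $r(x,t)=\pm q(-x,-t)$ of \cite{Iv}.

\section{Modelling with globally well-posed NLS-type equations}

In \cite{Iv}, integrable models are classified by the ratio $(\beta_1:\beta_2:\beta_3)$ of the coefficients of $q_{xxx}$, $|q|^2q_x$ and $q(|q|^2)_x$ in their HNLS expansion. We apply the same procedure to \eqref{scalar}. The expansion is formal, and we claim no error estimate for it.

The substitution $q\to\varepsilon q(\varepsilon x,\varepsilon t)$, $w\to\varepsilon^2w(\varepsilon x,\varepsilon t)$ gives
\[
iq_t+icq_x+\varepsilon q_{xt}+2\alpha\varepsilon|q|^2(q-i\varepsilon q_x)+2\varepsilon wq=0,\qquad w_t=\beta(|q|^2)_x .
\]
Put $g=2\alpha-2\beta/c$ and omit the time-independent part of $w$. Successive approximation yields
\begin{align*}
q_t&=-cq_x-i\varepsilon cq_{xx}+i\varepsilon g|q|^2q+O(\varepsilon^2),\\
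w&=-\frac\beta c\big(|q|^2-i\varepsilon(\bar qq_x-q\bar q_x)\big)+O(\varepsilon^2).
\end{align*}
We insert these expressions in the terms $q_{xt}$ and $wq$ and obtain
\begin{multline*}
iq_t+icq_x-\varepsilon cq_{xx}+\varepsilon g|q|^2q\\
+i\varepsilon^2\Big(-cq_{xxx}+\frac{2\beta}c|q|^2q_x+\Big(g-\frac{2\beta}c\Big)q(|q|^2)_x\Big)=O(\varepsilon^3).
\end{multline*}

For any real $s$, choose $c=-2$, $\alpha=2+s$ and $\beta=-2s$. Then $g=4$, the terms of order $\varepsilon$ are proportional to $\frac12q_{xx}+|q|^2q$, and
\[
(\beta_1:\beta_2:\beta_3)=(1:s:2-s).
\]
The ratios $(1:0:2)$ of the FL equation and $(1:-1:3)$ of \eqref{Iv} with the upper sign, both found in \cite{Iv}, correspond to $s=0$ and $s=-1$. The coefficient $\alpha$ vanishes only at $s=-2$, where $\beta=4>0$. Hence part (i) of the theorem applies for every $s$. Each ratio $(1:s:2-s)$ is thus realised by an integrable model whose Cauchy problem on the line is globally well-posed for all data of finite energy.

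\small
\begin{thebibliography}{99}

\bibitem{Br} D. Brander, Loop group decompositions in almost split real forms and applications to soliton theory and geometry, J. Geom. Phys. 58 (2008) 1792--1800.

\bibitem{CF} Q. Cheng and E. Fan, A Riemann--Hilbert approach to existence of global solutions to the Fokas--Lenells equation on the line, arXiv:2206.02155; The Fokas--Lenells equation on the line: global well-posedness with solitons, arXiv:2210.08417.

\bibitem{Fo} A.S. Fokas, On a class of physically important integrable equations, Physica D 87 (1995) 145--150.

\bibitem{FH} A.S. Fokas and A.A. Himonas, Well-posedness of an integrable generalization of the nonlinear Schr\"odinger equation on the circle, Lett. Math. Phys. 96 (2011) 169--189.

\bibitem{For} A.P. Fordy, Derivative nonlinear Schr\"odinger equations and Hermitian symmetric spaces, J. Phys. A 17 (1984) 1235--1245.

\bibitem{GI} V.S. Gerdjikov and M.I. Ivanov, The quadratic bundle of general form and the nonlinear evolution equations, I and II, Bulgarian J. Phys. 10 (1983).

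\bibitem{GILF} V.S. Gerdjikov and R.I. Ivanov, Multicomponent Fokas--Lenells equations on Hermitian symmetric spaces, Nonlinearity 34 (2021) 939--963; arXiv:2104.00154.

\bibitem{GJM} J.D. Gibbon, I.N. James and I.M. Moroz, An example of soliton behaviour in a rotating baroclinic fluid, Proc. R. Soc. Lond. A 367 (1979) 219--237.

\bibitem{h} S. Helgason, Differential Geometry, Lie Groups, and Symmetric Spaces, Academic Press, New York, 1978.

\bibitem{Iv} R.I. Ivanov, NLS-type equations from quadratic pencil of Lax operators: negative flows, Chaos Solitons Fractals 161 (2022) 112299.

\bibitem{KN} D.J. Kaup and A.C. Newell, An exact solution for a derivative nonlinear Schr\"odinger equation, J. Math. Phys. 19 (1978) 798--801.

\bibitem{KPV} C.E. Kenig, G. Ponce and L. Vega, Oscillatory integrals and regularity of dispersive equations, Indiana Univ. Math. J. 40 (1991) 33--69.

\bibitem{Ki} M. Kilian, Dressing curves, arXiv:1508.00378.

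\bibitem{LeFo} J. Lenells and A.S. Fokas, On a novel integrable generalization of the nonlinear Schr\"odinger equation, Nonlinearity 22 (2009) 11--27.

\bibitem{LCF} Y. Li, Q. Cheng and E. Fan, Existence of global solutions to the Fokas--Lenells equation with arbitrary spectral singularities, arXiv:2512.21536.

\bibitem{Sa} A. Sakhnovich, Evolution of Weyl functions and initial-boundary value problems, arXiv:1507.08796.

\bibitem{SWG} J. Sylvester, D. Winebrenner and F. Gylys-Colwell, Layer stripping for the Helmholtz equation, SIAM J. Appl. Math. 56 (1996) 736--754.

\bibitem{YZZ} Z. Yan, G. Zhang and G. Zhu, On the global well-posedness for the nonlocal Fokas--Lenells equation with the weighted Sobolev initial data on the line, arXiv:2607.19649.

\bibitem{Zhou} X. Zhou, The Riemann--Hilbert problem and inverse scattering, SIAM J. Math. Anal. 20 (1989) 966--986.

\end{thebibliography}

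\end{document}
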